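# A Short Proof of the Tight Quasi-Universality of Reeb Graph Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bauer, Bjerkevik, and Fluhr that the interleaving, functional distortion, and functional contortion distances between Reeb graphs are bi-Lipschitz equivalent to the universal distance, with optimal constants. The upper bounds all come from one estimate: if two maps between Reeb graphs change function values by at most $\alpha$, and their composites move points by less than $\beta$, then the universal distance is at most $\alpha+\beta$. Together with one selection lemma, this reduces the theorem to inclusions of intervals. We also simplify the proofs of tightness and of universality for merge trees.

## 1 Introduction

The *Reeb graph* of a real-valued function is obtained by collapsing each component of each level set to a point [8]. To compare functions through their Reeb graphs, one needs a distance that is *stable*: the distance between the Reeb graphs of two functions on the same space should be at most the uniform distance between the functions. Examples are the *functional distortion distance* $d_{FD}$ [2], the *interleaving distance* $d_I$ [6], and the *functional contortion distance* $d_{FC}$ [1].

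The larger a stable distance is, the better it tells Reeb graphs apart. The largest one is the *universal distance* $d_U$ [3]. Bauer, Bjerkevik, and Fluhr showed that the other three are *quasi-universal*, that is, within a constant factor of $d_U$, and they found the best constants.

**Theorem 1 (Quasi-universality [1]).** *On every pair of Reeb graphs,*
$$
\begin{aligned}
d_{FC}&\le d_U\le 3d_{FC}, & d_{FD}&\le d_U\le 3d_{FD}, & d_I&\le d_U\le 5d_I,\\
d_{FD}&\le d_{FC}\le 3d_{FD}, & d_I&\le d_{FC}\le 3d_I, & d_I&\le d_{FD}\le 3d_I.
\end{aligned}
$$
*None of the constants can be improved, even for finite graphs.*

The comparison of $d_I$ with $d_{FD}$ goes back to Bauer, Munch, and Wang [4], and the stability of these two distances to [6] and [2]. As observed in [1], the twelve inequalities are obtained by combining the following six:
$$
d_I\le d_{FD}\le d_{FC}\le d_U,\qquad d_{FC}\le 3d_I,\qquad d_U\le 3d_{FD},\qquad d_U\le 5d_I. \tag{1}
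$$

We derive the last two from a single estimate. Here $d_f(x,x')$ is the infimum of the length of $f(K)$ over all connected sets $K$ containing $x$ and $x'$.

**Theorem 2 (Round trip bound).** *Let $(F,f)$ and $(G,g)$ be Reeb graphs. Suppose that continuous maps $\phi\colon F\to G$ and $\psi\colon G\to F$ satisfy, for all $x\in F$ and $y\in G$,*
$$
|f(x)-g(\phi x)|\le\alpha,\quad |g(y)-f(\psi y)|\le\alpha,\quad d_f(x,\psi\phi x)<\beta,\quad d_g(y,\phi\psi y)<\beta .
$$
*Then $d_U(F,G)\le\alpha+\beta$.*

Up to arbitrarily small errors, $d_{FD}=\delta$ provides such maps with $(\alpha,\beta)=(\delta,2\delta)$, and $d_I=\delta$ provides them with $(\alpha,\beta)=(\delta,4\delta)$. This explains the constants $3$ and $5$.

The proof of (1) in [1], the only one known to us, builds two different subspaces of $F\times G$ and shows for each, in two stages, that its fibers are connected. It also constructs continuous maps edge by edge twice, and it quotes $d_I\le d_{FD}$ from [4]. We use one subspace, defined by metric balls, whose fibers are unions of connected sets through a common point. We construct continuous maps once, and we quote no result on Reeb graphs.

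Several ingredients come from earlier work.

- Our subspace is modeled on those of [1]. It uses all connected sets of small height range, where [1] uses one chosen set for each point.
- Selecting continuous maps from an interleaving is an idea of [4]. We select edge by edge as in [1] (see also [7]), which is the one-dimensional case of the carrier lemma [5].
- The two directions of Proposition 14 occur separately in [1]. One is a step of the proof in its Section 3.4, and the other is a lemma used for an example in its Section 4.4. We combine them and use the result in place of the definition of $d_I$.

The same approach gives the sharper results for trees.

**Theorem 3 (Universality for trees [1]).** *On contour trees, $d_{FC}=d_U$. On merge trees, $d_I=d_{FD}=d_{FC}=d_U$.*

Section 3 proves Theorem 2 and the inequalities of Theorem 1, and Section 4 proves tightness. Section 5, which is not needed for Theorem 1, proves Theorem 3.

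## 2 Preliminaries

We work in the generality of [1]. Single-valued maps are always continuous.

**Definition 4 (Reeb graph).** A *Reeb graph* $(F,f)$ is a non-empty connected CW complex $F$ of dimension at most one, with a map $f\colon F\to\mathbb R$ that is strictly monotone on each edge, such that the preimage of each bounded interval meets only finitely many cells.

Edges are taken to be closed and may be subdivided. We call $f(x)$ the *height* of $x$ and put $[t\pm\delta]=[t-\delta,t+\delta]$. Points or subsets of $F$ are *connected over* an interval $I$ if they all lie in one component of $f^{-1}(I)$. Thus $d_f(x,x')$ is the infimum of the lengths of the intervals over which $x$ and $x'$ are connected.

**Remark 5.** Every connected subset $J$ of a Reeb graph is path-connected. This is clear if $J$ is a point or lies in one edge. Otherwise, for each edge $e$, no point of $J\cap e$ lies between two points of $e\setminus J$, since these would separate it from $J\setminus e$. So $J\cap e$ has at most two components, and $J$ is a locally finite union of intervals that are closed in $J$. Its path components are therefore closed and open in $J$.

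From now on, $(F,f)$ and $(G,g)$ are Reeb graphs. The word *symmetrically* adds to a statement its counterpart with the two graphs, and the maps between them, exchanged.

**Definition 6 (Universal distance [1, 3]).** A *coupling* is a space $Z$ with quotient maps $p\colon Z\to F$ and $q\colon Z\to G$ whose fibers are connected. Its *cost* is $\|fp-gq\|_\infty$. The infimum of the costs of all couplings is $d_U(F,G)$.

The level sets of $f$ are finite, so the fibers of $p$ are exactly the components of the level sets of $fp$. A coupling is thus the same as a space carrying two functions whose Reeb graphs are identified with $F$ and $G$, which is the formulation in [1].

For $\delta\ge0$, the *smoothing* $\mathcal U_\delta G$ is the quotient of $G\times[-\delta,\delta]$ that collapses each component of each level set of the height function $(y,s)\mapsto g(y)+s$. Projection to $G$ identifies the level set at $t$ with $g^{-1}[t\pm\delta]$. Hence the points of $\mathcal U_\delta G$ at height $t$ correspond to the components of $g^{-1}[t\pm\delta]$.

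**Remark 7.** The space $\mathcal U_\delta G$ is Hausdorff. It suffices to separate two points of the same height $t$. For small $\epsilon>0$, the open set $W=g^{-1}(t-\delta-\epsilon,t+\delta+\epsilon)$ has no vertex outside $g^{-1}[t\pm\delta]$. So the two points correspond to subsets of different components $C_1,C_2$ of $W$. The sets $\{(y,s): y\in C_i,\ |g(y)+s-t|<\epsilon\}$ are open, disjoint, and saturated, and their images separate the two points.

**Definition 8 (Interleaving distance [1, 6]).** Let $\mu\colon F\to\mathcal U_\delta G$ and $\nu\colon G\to\mathcal U_\delta F$ preserve heights. Write $\Phi(x)\subseteq G$ and $\Psi(y)\subseteq F$ for the components corresponding to $\mu(x)$ and $\nu(y)$, and put $\Phi(K)=\bigcup_{x\in K}\Phi(x)$, and likewise for $\Psi$. The maps form a *$\delta$-interleaving* if $x$ and $\Psi(\Phi(x))$ are connected over $[f(x)\pm2\delta]$ for all $x\in F$, and symmetrically. The infimum of the $\delta$ for which such maps exist is $d_I(F,G)$.

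A *$\delta$-pair* consists of maps $\phi\colon F\to G$ and $\psi\colon G\to F$ that change heights by at most $\delta$.

**Definition 9 (Functional distortion distance [2]).** Say that $x\in F$ and $y\in G$ are *matched* if $y=\phi x$ or $x=\psi y$. A $\delta$-pair is a *$\delta$-distortion pair* if
$$|d_f(x,x')-d_g(y,y')|\le2\delta$$
whenever $x,y$ are matched and $x',y'$ are matched. The infimum of the $\delta$ for which such a pair exists is $d_{FD}(F,G)$.

**Definition 10 (Functional contortion distance [1]).** A $\delta$-pair is a *$\delta$-contortion pair* if
$$x\text{ and }\psi\phi x\text{ are connected over }[g(\phi x)\pm\delta]\quad\text{for all }x\in F, \tag{C}$$
and symmetrically. The infimum of the $\delta$ for which such a pair exists is $d_{FC}(F,G)$.

In [1] the bound on heights is not listed separately, since (C) implies it. We use one more kind of pair. A $\delta$-pair is a *$\delta$-interleaving pair* if
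$$x\text{ and }\psi\phi x\text{ are connected over }[f(x)\pm2\delta]\quad\text{for all }x\in F, \tag{I}$$
and symmetrically.

## 3 Bi-Lipschitz bounds

We first turn pairs into couplings, then turn couplings and interleavings into pairs, and finally read off (1).

### 3.1 Relating the universal distance and round trips

*Proof of Theorem 2.* Write $N(x)=\{x':d_f(x,x')<\beta\}$, and define $N(y)$ likewise for $y\in G$. The ball $N(x)$ is connected, being the union of all connected sets $K\ni x$ with $f(K)$ shorter than $\beta$. Let
$$
Z=\{(x,\phi x'): d_f(x,x')<\beta\}\ \cup\ \{(\psi y',y): d_g(y,y')<\beta\}\ \subseteq F\times G .
$$
The projection $Z\to F$ has the continuous section $x\mapsto(x,\phi x)$, so it is a quotient map. Its fiber over $x$ is a copy of
$$
\phi(N(x))\ \cup\bigcup_{y'\in\psi^{-1}(x)}N(y').
$$
Each set in this union is connected. Each contains $\phi x$, because $x\in N(x)$ and $\phi x=\phi\psi y'\in N(y')$. So the fiber is connected, and by symmetry $Z$ is a coupling.

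For a point $(x,\phi x')$ of the first kind,
$$|f(x)-g(\phi x')|\le|f(x)-f(x')|+\alpha\le\beta+\alpha .$$
The same bound holds for points of the second kind, so the cost is at most $\alpha+\beta$. ∎

### 3.2 Relating set-valued maps and pairs

A *$\delta$-carrier* from $F$ to $G$ assigns to each $x\in F$ a non-empty set $\Phi(x)\subseteq g^{-1}[f(x)\pm\delta]$, in such a way that $\Phi(K)$ is connected for every compact connected $K\subseteq F$.

An interleaving comes with set-valued maps $\Phi$ and $\Psi$. For a coupling we put $\Phi(x)=q(p^{-1}(x))$ and $\Psi(y)=p(q^{-1}(y))$, so that
$$y\in\Phi(x)\iff x\in\Psi(y). \tag{2}$$

**Lemma 11.** *For a coupling of cost at most $\delta$, and for a $\delta$-interleaving, $\Phi$ and $\Psi$ are $\delta$-carriers.*

*Proof.* Only connectedness needs an argument, and it is a standard one (compare [1, 3]). Let $\pi$ be a quotient map with connected fibers, and let $L$ be a closed connected subset of its target. If $\pi^{-1}(L)$ were split into two disjoint non-empty closed sets, these would be unions of fibers, and their images would split $L$ in the same way. So $\pi^{-1}(L)$ is connected.

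For a coupling, take $\pi=p$ and $L=K$. For an interleaving, take the quotient map onto $\mathcal U_\delta G$ and the compact set $L=\mu(K)$, which is closed by Remark 7. In both cases $\Phi(K)$ is a continuous image of $\pi^{-1}(L)$. ∎

**Lemma 12 (Selection).** *Let $\Phi$ and $\Psi$ be $\delta$-carriers from $F$ to $G$ and from $G$ to $F$, and let $\eta>\delta$. There is an $\eta$-pair $(\phi,\psi)$ for which the following holds, and symmetrically. For every $x\in F$ and $y=\phi x$ there is a point $x'$, with $y\in\Phi(x')$ and $|f(x)-f(x')|\le\eta-\delta$, such that over $[g(y)\pm\eta]$*
$$x\text{ is connected to }x',\qquad\text{and}\qquad \Psi(y)\text{ is connected to }\psi y .$$

*Proof.* Subdivide both graphs so that heights vary by at most $\eta-\delta$ on each edge. Choose $\phi v\in\Phi(v)$ for each vertex $v$. Using Remark 5, extend $\phi$ over each edge $e$ by a path in $\Phi(e)$. Construct $\psi$ from $\Psi$ in the same way.

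Take closed cells $e\ni x$ and $e'\ni y$. Since $y\in\Phi(e)$, some $x'\in e$ has $y\in\Phi(x')$. Then $|f(x')-g(y)|\le\delta$, so $e$ lies over $[g(y)\pm\eta]$. In particular, $|f(x)-g(y)|\le\eta$. The connected set $\Psi(e')$ also lies over $[g(y)\pm\eta]$, and it contains $\Psi(y)$ and $\psi y$. ∎

To connect $x$ to $\psi\phi x$, it only remains to connect $x'$ to $\Psi(y)$. Couplings and interleavings both do so by definition.

**Proposition 13.** $d_{FC}\le d_U$.

*Proof.* Apply Lemma 12 to a coupling of cost $\delta$ and any $\eta>\delta$. By (2) we have $x'\in\Psi(y)$, so $(\phi,\psi)$ is an $\eta$-contortion pair. ∎

**Proposition 14.** *The distance $d_I(F,G)$ is the infimum of the $\delta$ for which a $\delta$-interleaving pair exists.*

*Proof.* Apply Lemma 12 to a $\delta$-interleaving and any $\eta>\delta$. Since $\Psi(y)\subseteq\Psi(\Phi(x'))$, the point $x'$ is connected to $\Psi(y)$ over $[f(x')\pm2\delta]$. This interval and $[g(y)\pm\eta]$ both lie in $[f(x)\pm2\eta]$, so $(\phi,\psi)$ is an $\eta$-interleaving pair.

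Conversely, given a $\delta$-interleaving pair, let $\mu(x)\in\mathcal U_\delta G$ be the class of $(\phi x,f(x)-g(\phi x))$, and define $\nu$ likewise. These maps are continuous and preserve heights, and $\phi x\in\Phi(x)$ and $\psi y\in\Psi(y)$. The set $\Psi(\Phi(x))$ lies over $[f(x)\pm2\delta]$. It is connected, being a union of connected sets $\Psi(y)$ that all meet its connected subset $\psi(\Phi(x))$. As it contains $\psi\phi x$, condition (I) connects it to $x$ over $[f(x)\pm2\delta]$. By symmetry, $(\mu,\nu)$ is a $\delta$-interleaving. ∎

### 3.3 The six inequalities

*Proof of (1).* We have $d_{FC}\le d_U$ by Proposition 13. By Proposition 14, we may compute $d_I$ with interleaving pairs.

*The inequalities $d_I\le d_{FD}$ and $d_U\le3d_{FD}$.* Take a $\delta$-distortion pair and $\eta>\delta$. Both $x$ and $\psi\phi x$ are matched with $\phi x$, so $d_f(x,\psi\phi x)<2\eta$, and symmetrically. An interval shorter than $2\eta$ that contains $f(x)$ lies in $[f(x)\pm2\eta]$, so we have an $\eta$-interleaving pair. Moreover, Theorem 2 gives $d_U\le\eta+2\eta$.

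*The inequalities $d_{FC}\le3d_I$ and $d_U\le5d_I$.* Take a $\delta$-interleaving pair and $\eta>\delta$. Since $[f(x)\pm2\delta]\subseteq[g(\phi x)\pm3\delta]$, it is a $3\delta$-contortion pair. Since the interval in (I) is shorter than $4\eta$, Theorem 2 gives $d_U\le\eta+4\eta$.

*The inequality $d_{FD}\le d_{FC}$.* We argue as in [1]. Take a $\delta$-contortion pair. If $x$ and $y$ are matched, then $y$ and $\phi x$ are connected over $[f(x)\pm\delta]$: either they are equal, or $x=\psi y$ and the symmetric form of (C) applies. Now let $x',y'$ be matched as well, and let $x$ and $x'$ be connected over $[a,b]$. Then consecutive points in the list $y,\phi x,\phi x',y'$ are connected over $[a-\delta,b+\delta]$. Hence $d_g(y,y')\le d_f(x,x')+2\delta$, and symmetrically. So every $\delta$-contortion pair is a $\delta$-distortion pair. ∎

## 4 Tightness of the bounds

The constants $1$ are optimal. Indeed, the segments $[0,1]$ and $[1,2]$ have a coupling of cost $1$ and no $\delta$-pair with $\delta<1$, so all four distances between them equal $1$.

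Since $d_{FD}\le d_{FC}\le d_U$, it remains to treat the four bounds
$$d_{FC}\le3d_{FD},\qquad d_{FD}\le3d_I,\qquad d_U\le3d_{FC},\qquad d_U\le5d_I .$$
For the first two, the examples in [1] are trees. We modify them by adding cycles, so that $G$ becomes a retract of $F$. This avoids both approximating maps and computing smoothings. For the last two we use the family from [1], with different branch lengths.

Most of the examples have the following form. Let $A$ be a non-empty subcomplex of a subdivision of $G$. The *raised double* $F$ of $G$ along $A$ consists of two copies of $G$, called *sheets*, glued along $A$. Let $\phi\colon F\to G$ be the folding map, let $\psi$ be the inclusion of the first sheet, and put $f=g\phi+1$. Then $(\phi,\psi)$ is a $1$-pair with $\phi\psi=\mathrm{id}_G$, so (C) and (I) need to be checked only in $F$.

### 4.1 Relating contortion, distortion, and interleaving distance

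**Lemma 15.** *Suppose that $g^{-1}[0,\infty)$ consists of two monotone arcs that rise from a point $o$ of height $0$ and are otherwise disjoint. Suppose that $f^{-1}[3,\infty)$ consists of two disjoint monotone arcs $E_1,E_2$ from height $3$ to height $15$. If $(\phi,\psi)$ is any $\delta$-distortion pair with $\delta<3$, then every path from $E_1$ to $E_2$ contains a point $z$ with $\phi z=o$, and hence with $f(z)<3$.*

*Proof.* Each $\phi(E_i)$ is connected and has positive heights, so it lies in one of the two arcs and misses $o$. The tips $x_i$ of the $E_i$ satisfy $d_f(x_1,x_2)\ge12$, so
$$d_g(\phi x_1,\phi x_2)\ge12-2\delta>2\delta\ge|g(\phi x_1)-g(\phi x_2)|.$$
Thus $\phi(E_1)$ and $\phi(E_2)$ lie in different arcs, and $o$ separates them. ∎

**An example with $d_{FD}\le1$ and $d_{FC}\ge3$.** Let $G$ consist of two edges rising from a point $o$ of height $0$ to two tips of height $14$. Let $F$ be its raised double along $A=g^{-1}[2,14]$.

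For the pair that comes with the double, each $x$ is matched only with $\phi x$. We have $d_g(\phi x,\phi x')\le d_f(x,x')$, with equality if $x$ and $x'$ lie in a common sheet. Otherwise both lie on the cycle $f^{-1}[1,3]$, and $d_f(x,x')\le2$. Hence $d_{FD}\le1$.

Now suppose that $(\phi,\psi)$ is any $\delta$-contortion pair with $\delta<3$. It is a $\delta$-distortion pair by Section 3.3, so by Lemma 15 each sheet contains a point of $\phi^{-1}(o)$ below height $3$. By (C), both points are connected to $\psi o$ over $[-\delta,\delta]$. This is impossible, because the sheets are disjoint below height $3$.

**An example with $d_I\le1$ and $d_{FD}\ge3$.** Let $G$ be a star with center $o$ at height $0$, with two edges rising to height $15$ and two descending to height $-15$. Obtain $F\supseteq G$ by attaching two arcs, each made of two edges:

- an arc $V$ joining the two points of height $3$, with its minimum at height $1$;
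- an arc $\Lambda$ joining the two points of height $-3$, with its maximum at height $-1$.

Let $\psi$ be the inclusion, and define a retraction $\phi\colon F\to G$ as follows. A point $x$ of height $t$ on an edge of $V$ goes to the point of height $\frac32(t-1)\in[t-1,t]$ on the edge of $G$ to which that edge is attached. On $\Lambda$ we use the mirror image of this rule. The path from $x\in V$ up to height $3$ and down to $\phi x$ lies over $[t-1,3]\subseteq[t\pm2]$, and likewise on $\Lambda$. So this is a $1$-interleaving pair.

Now suppose that $(\phi,\psi)$ is any $\delta$-distortion pair with $\delta<3$. Lemma 15 and its mirror image give $z\in V$ and $z'\in\Lambda$ with $\phi z=\phi z'=o$, so $d_f(z,z')\le2\delta<6$. But every path from $V$ to $\Lambda$ attains both heights $3$ and $-3$, a contradiction.

### 4.2 Relating the universal distance to contortion and interleaving distance

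Fix $h\in\{3,5\}$ and $n\ge1$, and put $\epsilon=(h+1)/n$. Let $G$ be the following comb. Its spine is a monotone arc with vertices $m_0,\dots,m_n$, where $g(m_i)=i\epsilon$. From each $m_i$, a tooth $O_i$ rises to a tip at height $t_i=4h(i+1)$. Let $A_i$ be the part of $O_i$ at heights at least $i\epsilon+h-1$, and let $F$ be the raised double of $G$ along
$$A=\{m_0\}\cup A_0\cup\dots\cup A_n .$$

**Claim 16.** *For $h=3$ we have $d_{FC}\le1+\epsilon$, and for $h=5$ we have $d_I\le1+\epsilon$.*

*Proof.* From each point of $F$ one can descend to $m_0$, and one can reach $A$ by ascending at most $h-1+\epsilon$. Let $J\ni f(x)$ be a closed interval of length at least $h-1+\epsilon$. Descend from $x$ until reaching either $m_0$ or the height $\min J$, and in the second case ascend to $A$. This is a path over $J$ from $x$ to $A$. The map $\psi\phi$ preserves heights and fixes $A$, so this path and its image connect $x$ to $\psi\phi x$ over $J$.

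For $h=3$ take $J=[g(\phi x)\pm(1+\epsilon)]$, and for $h=5$ take $J=[f(x)\pm2(1+\epsilon)]$. ∎

**Claim 17.** $d_U(F,G)\ge h$.

*Proof.* Suppose that some coupling has cost less than $h$, and let $\Phi,\Psi$ be its carriers. We first show that
$$\Phi(A_i)\subseteq O_i\setminus\{m_i\}\quad\text{for all }i. \tag{3}$$

Let $u\in F$ be the tip of $A_i$, and let $y\in\Phi(u)$. Then $g(y)>t_i+1-h>h+1$, so $y$ lies on a tooth $O_j$ with $t_j>t_i+1-h$. Let $S$ be the arc from $y$ to the tip of $O_j$. The set $\Psi(S)$ is connected, contains $u$, and lies above height $t_i+1-2h\ge2h+1$. Above that height $F$ is covered by the disjoint arcs $A_k$, so $\Psi(S)\subseteq A_i$. Applied to the tip of $O_j$, this gives $t_j<t_i+1+h$. The two bounds on $t_j$ force $j=i$.

So the connected set $\Phi(A_i)$ meets $O_i$. It misses $m_i$, because $f\ge g(m_i)+h$ on $A_i$. This proves (3).

By (3), and since $g(m_n)-f(m_0)=h$, we have $m_n\notin\Phi(A)$. By (2), the connected set $\Psi(m_n)$ misses $A$, and so it misses an entire sheet $G'$. By (2) again, the connected set $\Phi(G')$ misses $m_n$. But it contains $\Phi(A_0)$ and $\Phi(A_n)$, which by (3) are separated by $m_n$. This is a contradiction. ∎

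Letting $n\to\infty$ shows that $d_U\le3d_{FC}$ and $d_U\le5d_I$ are tight. All graphs in this section are finite, so the proof of Theorem 1 is complete.

## 5 Universality for contour trees and merge trees

A *contour tree* is a Reeb graph without cycles. We write $B(a,b)$ for the arc, possibly a point, from $a$ to $b$ in a contour tree. It lies in every connected set containing $a$ and $b$. The following argument is essentially the one in [1].

*Proof of Theorem 3 for contour trees.* By Proposition 13, it suffices to turn a $\delta$-contortion pair into a coupling of cost at most $\delta$. Let
$$Z=\{(z,\phi x):z\in B(x,\psi\phi x)\}\ \cup\ \{(\psi y,w):w\in B(y,\phi\psi y)\}.$$
Condition (C) bounds the cost by $\delta$, and both projections have continuous sections as in Section 3.1. The fiber over $z\in F$ is $\phi(S)\cup T$, where
$$S=\{x:z\in B(x,\psi\phi x)\},\qquad T=\{\phi z\}\cup\bigcup_{y\in\psi^{-1}(z)}B(y,\phi z).$$
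The set $T$ is connected. Given $x\in S$, move a point $x'$ from $x$ toward $z$, and stop as soon as $x'=z$ or $\psi\phi x'=z$. At that moment $\phi x'\in T$. Before it, $x'$ and $\psi\phi x'$ avoid $z$, so they remain in different components of $F\setminus\{z\}$, and $x'$ remains in $S$. Thus $\phi x$ is joined to $T$ within the fiber. By symmetry, $Z$ is a coupling. ∎

A *merge tree* is a Reeb graph in which at most one edge rises from each vertex. An arc in it never turns from descending to ascending. Hence there are no cycles, and a vertex with no rising edge is the highest point.

For $t\ge f(x)$, the unique maximal ascending path from $x$ therefore contains a point $x^t$ of height $\min(t,\sup f)$. It depends continuously on $(x,t)$, because $x^t=v^t$ on an edge with lower endpoint $v$. As level sets are finite, points connected over $(-\infty,t]$ have the same image under $x\mapsto x^t$.

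As in [1], we push both maps upward. Proposition 14 lets us do so without the epigraph constructions used there.

*Proof of Theorem 3 for merge trees.* By (1) and the case of contour trees, it suffices to prove $d_{FC}\le d_I$. Given a $\delta$-interleaving pair, put
$$\phi^+x=(\phi x)^{f(x)+\delta},\qquad\psi^+y=(\psi y)^{g(y)+\delta}.$$
This is again a $\delta$-pair. Fix $x$, and let $y=\phi^+x$ and $t=g(y)+\delta$.

We claim that $x$ and $\psi y$ are connected over $(-\infty,t]$. If $g(y)=\sup g$, then all of $F$ lies over this interval. Otherwise $t=f(x)+2\delta$. Then (I) connects $x$ to $\psi\phi x$, and the image under $\psi$ of the ascending path from $\phi x$ to $y$ connects $\psi\phi x$ to $\psi y$, both over $(-\infty,t]$.

Consequently $\psi^+y=(\psi y)^t=x^t$. The ascending path from $x$ to $x^t$ lies over $[g(y)\pm\delta]$. By symmetry, $(\phi^+,\psi^+)$ is a $\delta$-contortion pair. ∎
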